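\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{assum}[theorem]{Assumption}

\newcommand\E{\mathbb{E}}
\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\M{\mathbb{M}}
\newcommand\1{\mathbf{1}}
\newcommand\A{\mathcal{A}}
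\newcommand\D{\mathcal{D}}
\newcommand\cT{\mathcal{T}}
\newcommand\cN{\mathcal{N}}
\newcommand\cS{\mathcal{S}}
\newcommand\cM{\mathcal{M}}
\newcommand\cV{\mathcal{V}}
\newcommand\hn{\widehat{\nabla}}
\newcommand\hL{\widehat{L}}

\begin{document}

\begin{center}
{\large\bf A short proof of the expansion of the free energy of matrix models}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper we give a short proof of a theorem of Parraud and Schnelli: the moments and the free energy of a multi-matrix model close to the GUE have an expansion in $N^{-2}$ to every order, on an interval of coupling constants that does not depend on the order. We keep their moment assumption, and we recover their integral formula for the coefficients term by term. The expansion comes from one integration by parts and a geometric series in a weighted $\ell^1$ norm on products of traces. The integral formula comes from three identities on chord diagrams.
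\end{abstract}

\section{Introduction}

Matrix integrals have served to count maps on surfaces since 't Hooft \cite{tH} and Br\'ezin, Itzykson, Parisi and Zuber \cite{BIPZ} sorted their Feynman diagrams by genus, a diagram of genus $g$ having relative weight $N^{-2g}$. With several matrices there is in general no explicit law for the eigenvalues, and it is not obvious that this formal series describes the integral itself.

For small convex perturbations of the Gaussian potential, the first two terms were obtained by Guionnet and Maurel-Segala \cite{GMS1,GMS2} and the following ones by Maurel-Segala \cite{MS}. Guionnet and Novak \cite{GN} treated unitary models. In \cite{MS,GN} the admissible size of the perturbation depends on the order of the expansion. The same is true in the recent work of Jekel, Nikitopoulos and Parraud \cite{JNP} on smooth convex potentials. For polynomial potentials, Parraud and Schnelli \cite{PS} removed this dependence. They also replaced convexity by a bound on moments, which covers the trapping potentials of \cite{GMS3}, and they expressed the coefficients through semicircular variables. Their theorem is the subject of this paper.

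Let $\mu^N$ be the law of a $d$-tuple $X^N$ of independent GUE matrices of size $N$, and let $V$ be a non-commutative polynomial. The matrix model is the probability measure
\begin{equation}\label{model}
d\mu^N_{\lambda V}(X)=\frac{e^{-\lambda N\Tr_N V(X)}}{Z_N(\lambda)}\,d\mu^N(X),
\qquad Z_N(\lambda)=\E\left[e^{-\lambda N\Tr_N V(X^N)}\right],
\end{equation}
and its free energy is $N^{-2}\log Z_N(\lambda)$.

\begin{theorem}[{\cite[Theorem 1.1]{PS}}]\label{main}
Fix two elements of $\C\langle X_1,\dots,X_d\rangle$:
\begin{itemize}
\item a potential $V$ for which Assumption \ref{assum} holds,
\item an arbitrary polynomial $P$.
\end{itemize}
There is $c_V>0$, determined by $V$ alone, such that for every $k\in\N$ and uniformly in $\lambda\in[0,c_V]$,
\begin{align}
\int\frac1N\Tr_N P(X)\,d\mu^N_{\lambda V}(X)&=\sum_{n=0}^k\frac{\alpha_n^V(\lambda,P)}{N^{2n}}+\mathcal O\big(N^{-2(k+1)}\big),\label{moments}\\
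\frac1{N^2}\log Z_N(\lambda)&=-\sum_{n=0}^k\frac1{N^{2n}}\int_0^\lambda\alpha_n^V(\nu,V)\,d\nu+\mathcal O\big(N^{-2(k+1)}\big).\label{energy}
\end{align}
With the semicircular family $x$ and the time-dependent operators $\nabla_V$ and $L$ of Subsection \ref{sec:ops}, the coefficients are the absolutely convergent series
\begin{equation}\label{coeff}
\alpha_n^V(\lambda,P)=\sum_{k_0,\dots,k_n\ge0}(-\lambda)^{k_0+\dots+k_n}\int_{A_{k_0,\dots,k_n}}\tau\Big(\nabla_V^{k_n}\circ L\circ\dots\circ L\circ\nabla_V^{k_0}(P)(x)\Big)\,d\mathbf t .
\end{equation}
Here $\mathbf t=(t_1,\dots,t_{2n+k_0+\dots+k_n})$ has non-negative entries. With $E_n=\{k_0+\dots+k_r+2r+2 : 0\le r<n\}$, it belongs to $A_{k_0,\dots,k_n}$ if $t_i\le t_{i-1}$ for $i\in E_n$ and $(t_i)_{i\notin E_n}$ is non-decreasing.
\end{theorem}

A few more lines give the version with a cut-off.

\begin{theorem}[{\cite[Theorem 1.2]{PS}}]\label{cut}
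Suppose only that $\Tr_NV$ is real on Hermitian matrices of every size, and multiply the exponential by $\1_{\{\max_i\norm{X_i}\le K\}}$ in both formulas of \eqref{model}. If $K$ is large enough, the conclusions of Theorem \ref{main} hold for $\lambda\in[0,c_{V,K}]$, where $c_{V,K}>0$ is determined by $V$ and $K$.
\end{theorem}

The proof in \cite{PS} iterates a master equation, which is derived by interpolating between matrices and free operators as in \cite{P}. Every iteration creates new variables and new time parameters. The growth of the resulting integrals is then controlled by a combinatorial construction and by the analyticity theorem of \cite{GMS1} for an auxiliary model \cite[Section 4.1]{PS}.

We work with products of traces, on which the Schwinger--Dyson equation is linear. Its Gaussian planar part is triangular with respect to the degree. Inverting that part gives the master equation in the form
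$$\av{\Big(\id+\lambda\hn_V-\frac{\hL}{N^2}\Big)f}=\sigma(f),$$
where $\av{\cdot}$ is the expectation under $\mu^N_{\lambda V}$, and where $\sigma$, $\hn_V$, $\hL$ are given by finite sums on one fixed space. In a suitable norm $\hn_V$ is bounded, while $\hL$ costs the cube of the degree. The degree grows linearly along the iteration, and $\hL$ is used at most $k+1$ times at order $k$. Its cost is thus a polynomial factor in a geometric series, which is why $c_V$ does not depend on $k$. This proves \eqref{moments} and \eqref{energy} from integration by parts and H\"older's inequality alone. Times and semicircular variables are needed only to recognize the coefficients as \eqref{coeff}, and that step is an exact computation which does not involve $N$.

Several ingredients are borrowed. The shape of the master equation, and the idea of stopping its iteration within the range of the moment assumption, are from \cite{PS}. The action of the Laplacian on products of traces is classical; see \cite{Ce,DHK} for the unitary group and \cite{J1} for Hermitian matrices. Division by the degree followed by inversion in a weighted $\ell^1$ norm is used in \cite{GMS2,MS}. The closest antecedent of our estimates is the work of Chatterjee \cite{Ch} and of Chatterjee and Jafarov \cite{CJ} on lattice gauge theory. They iterate loop equations for products of traces and control the splittings by Catalan numbers, with a threshold in \cite{CJ} that depends on the order. Our weight, a standard one in the method of majorants, plays the role of these Catalan numbers. Finally, Jekel \cite{J2} gave a combinatorial proof of the GUE formula of \cite{P} through crossings in the genus expansion. Subsection \ref{sec:coeff} is in the same spirit, but it includes the potential and uses only non-crossing diagrams.

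Section \ref{sec:def} contains the definitions and Section \ref{sec:blocks} the master equation. Theorem \ref{main} is proved in Section \ref{sec:proof} and Theorem \ref{cut} in Section \ref{sec:cut}. No result of \cite{PS} is used.

\section{General definitions}\label{sec:def}

\subsection{Matrices and trace polynomials}

We write $\Tr_N$ for the trace on $\M_N(\C)$ and $\tr_N=N^{-1}\Tr_N$. A GUE matrix is a standard Gaussian vector in the space $\M_N(\C)_{sa}$ of Hermitian matrices, for the scalar product $N\Tr_N(AB)$.

Let $\A_d=\C\langle X_1,\dots,X_d\rangle$. The index $i$ is called the \emph{color} of the letter $X_i$, and $|w|$ is the length of a word $w$. The cyclic derivative is the linear map given on words by $\D_iw=\sum_{w=AX_iB}BA$. For $Q=\sum_wc_ww$ we put $\norm{Q}_R=\sum_w|c_w|R^{|w|}$.

\begin{defi}
The algebra $\cT$ of \textbf{trace polynomials} is the commutative polynomial algebra with one indeterminate $[w]$ for each non-empty word $w$ up to rotation. We set $[1]=1$ and define $[Q]$ for $Q\in\A_d$ by linearity. A monomial $m=[w_1]\cdots[w_r]$ has degree $|w_1|+\dots+|w_r|$. An element of $\cT$ is evaluated at $X\in\M_N(\C)_{sa}^d$ by $[w]\mapsto\tr_Nw(X)$.
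\end{defi}

\begin{defi}
Four linear operators on $\cT$ are defined by their values on a monomial $m$.
\begin{itemize}
\item $\cN m=\deg(m)\,m$.
\item $\cS m$ is the sum, over ordered pairs of distinct positions of the same color in the same factor of $m$, of the result of the \textbf{splitting} $[X_iAX_iB]\to[A][B]$ at these positions.
\item $\cM m$ is the sum, over ordered pairs of positions of the same color in different factors of $m$, of the result of the \textbf{merger} $[X_iA][X_iB]\to[AB]$ at these positions.
\item $\cV m$ is the sum, over all positions of $m$, of the result of replacing the letter $X_i$ found there by $\D_iV$.
\end{itemize}
\end{defi}

All four vanish on constants. The operators $\cS$ and $\cM$ lower the degree by two, and $\cV$ raises it by at most $\deg V$.

\subsection{Semicircular variables and the operators $\nabla_V$ and $L$}\label{sec:ops}

This subsection gives the meaning of \eqref{coeff} and is not used before Subsection \ref{sec:coeff}. A family $(x_a)$ of self-adjoint elements of an algebra with a tracial state $\tau$ is a \emph{semicircular family} with covariance $c$ if
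\begin{equation}\label{wick}
\tau(x_{a_1}\cdots x_{a_\ell})=\sum_{\pi}\prod_{\{u,v\}\in\pi}c(a_u,a_v),
\end{equation}
where $\pi$ runs over the non-crossing pairings of $\{1,\dots,\ell\}$. Real linear combinations of free semicircular variables form such a family; see \cite[Lecture 8]{NS}.

\begin{defi}
A \textbf{history} is a right-continuous step function $I:[b_I,\infty)\to\{0,1,2,\dots\}$ that vanishes for large times. The number $b_I\ge0$ is its \textbf{birth time}, and $0_t$ denotes the zero history born at time $t$. We consider polynomials in letters $X_{i,I}$, of color $i$, and we identify $X_i$ with $X_{i,0_0}$. Such a polynomial is \textbf{settled at time $t$} if its histories are born no later than $t$ and vanish on $[t,\infty)$. For two letters $a=X_{i,I}$ and $a'=X_{j,J}$ we write $b_a=b_I$ and
$$\kappa_r(a,a')=e^{(b_I+b_J)/2-r}\,\1_{\{i=j,\ r\ge\max(b_I,b_J),\ I(r)=J(r)\}}.$$
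Finally, $x=(x_{i,I})$ is a semicircular family with covariance $\int_0^\infty\kappa_r\,dr$.
\end{defi}

Formula \eqref{lists} below realizes any finite part of this family. If $p$ and $q$ are letters of a word settled at time $t$, then
\begin{equation}\label{settled}
\kappa_t(p,q)=e^{(b_p-t)/2}\,e^{(b_q-t)/2}\,\1_{\{p\text{ and }q\text{ have the same color}\}}.
\end{equation}

Given $s\le t$ and $\varepsilon,\eta\in\{0,1\}$, let $I^{\varepsilon\eta}=4I+\varepsilon\1_{[0,s)}+2\eta\1_{[0,t)}$, with the same birth time as $I$. We only use the following property of these four copies of $I$:
\begin{equation}\label{copies}
I^{\varepsilon\eta}(r)=J^{\varepsilon'\eta'}(r)\iff I(r)=J(r),\quad(\varepsilon=\varepsilon'\text{ or }r\ge s),\quad\text{and}\quad(\eta=\eta'\text{ or }r\ge t).
\end{equation}
For a word $A$, we obtain $A^{\varepsilon\eta}$ by replacing each history $I$ by $I^{\varepsilon\eta}$.

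\begin{defi}\label{def:ops}
For $s\le t$ and a word $Q$ settled at time $t$, let
\begin{align*}
\nabla_{V,t}\,Q&=\frac12\sum_{Q=AX_{i,I}B}e^{(b_I-t)/2}\,BA\;(\D_iV)(X_{1,0_t},\dots,X_{d,0_t}),\\
L_{t,s}\,Q&=\frac12\sum_{Q\equiv pAaBqCa'D}\kappa_t(p,q)\,\kappa_s(a,a')\,B^{00}A^{01}D^{11}C^{10}.
\end{align*}
The first sum is over the positions of $Q$. The second is over the quadruples $(p,a,q,a')$ of distinct positions that occur in this cyclic order, and $A,B,C,D$ are the words between them. Both operators are extended linearly, and their values are settled at time $t$.

In \eqref{coeff} the times are assigned in the order in which the operators act. If $t_i$ is the first unused time, then $\nabla_V$ stands for $\nabla_{V,t_i}$ and $L$ stands for $L_{t_i,t_{i+1}}$.
\end{defi}

\begin{rem}
These are the operators of \cite[Definition 2.8 and Theorem 3.6]{PS}, with step functions in place of lists. There the times already used are sorted as $0=\tilde t_0\le\tilde t_1\le\dots\le\tilde t_n$. A letter carries a list $(I_m,\dots,I_n)$ of integers and is evaluated at
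\begin{equation}\label{lists}
e^{\tilde t_{m-1}/2}\Big(\sum_{l=m}^n\big(e^{-\tilde t_{l-1}}-e^{-\tilde t_l}\big)^{1/2}x_i^{I_l}+e^{-\tilde t_n/2}x_i^0\Big),
\end{equation}
where the $x_i^u$ are free standard semicircular variables. Read this list as the history born at $\tilde t_{m-1}$ that equals $I_l$ on $[\tilde t_{l-1},\tilde t_l)$ and $0$ afterwards. For given times, each integer is used on only one of these intervals, so the variables \eqref{lists} have covariance $\int_0^\infty\kappa_r\,dr$. Only the birth times and the coincidences $I(r)=J(r)$ matter.

The map $G^+$ of \cite{PS} appends the same integer to all lists, which changes no coincidence, and the empty list is $0_t$. The maps $F^1$ and $F^2$ make two copies of the lists, with disjoint sets of integers before time $s$ and the same integers after it. The maps $\widetilde F^1$ and $\widetilde F^2$ do the same with fresh integers up to time $t$. By \eqref{copies}, $F^1,F^2,\widetilde F^1,\widetilde F^2$ correspond to the superscripts $00,10,01,11$. Lastly, the four derivatives in the operator $L$ of \cite{PS} select $p,q,a,a'$, and its exponential factor and summation constraints amount to $\kappa_t(p,q)\kappa_s(a,a')$.
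\end{rem}

\section{Building blocks of the proof}\label{sec:blocks}

We first recall the hypothesis on $V$. We then integrate by parts and rearrange the result into the master equation. Throughout, $\av{\cdot}$ is the expectation under $\mu^N_{\lambda V}$.

\subsection{Assumption on the potential}

\begin{assum}[{\cite[Assumption 3.2]{PS}}]\label{assum}
For every $N$, the function $\Tr_NV$ is real on $\M_N(\C)_{sa}^d$ and the measure \eqref{model} is defined for $\lambda\in[0,1]$. Moreover, for some constant $C_0$ and some sequence with $u_N/\log N\to\infty$,
$$\av{\tr_N\big(X_i^{2l}\big)}\le C_0^{\,l}\qquad\text{for all }N,\quad\lambda\in[0,1],\quad1\le i\le d,\quad l\le u_N.$$
\end{assum}

We may suppose that $C_0\ge1$ and that $u_N$ is an integer. For $0\le\lambda<1$, every polynomial $F$ in the matrix entries is integrable under $\mu^N_{\lambda V}$, since H\"older's inequality gives
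\begin{equation}\label{integrable}
\E\big[|F|\,e^{-\lambda N\Tr_NV}\big]\le Z_N(1)^\lambda\;\E\big[|F|^{1/(1-\lambda)}\big]^{1-\lambda}<\infty.
\end{equation}

\subsection{Schwinger--Dyson equation for trace polynomials}

\begin{lemma}\label{SD}
Let $\Lambda=\cN-\cS+\lambda\cV-N^{-2}\cM$. Under Assumption \ref{assum}, $\av{\Lambda h}=0$ for all $h\in\cT$ and $\lambda\in[0,1)$.
\end{lemma}

\begin{proof}
Let $(H_u)$ be an orthonormal basis of $\M_N(\C)_{sa}$ for $N\Tr_N(AB)$. For every matrix $A$,
$$\sum_uH_uAH_u=\tr_N(A)\,I_N,\qquad\sum_u\tr_N(AH_u)\,H_u=N^{-2}A.$$
In the coordinates $X_i=\sum_uy_{i,u}H_u$, the density of $\mu^N_{\lambda V}$ is proportional to $e^{-W}$, with $W=|y|^2/2+\lambda N^2\tr_NV$. The derivative in $y_{i,u}$ replaces one occurrence of $X_i$ by $H_u$ in all possible ways. The two identities above therefore give
$$\Delta h=\cS h+N^{-2}\cM h,\qquad y\cdot\grad h=\cN h,\qquad\grad(N^2\tr_NV)\cdot\grad h=\cV h.$$
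Hence
\begin{equation}\label{div}
\dv\big(e^{-W}\grad h\big)=-e^{-W}\Lambda h.
\end{equation}
By \eqref{integrable}, the field $e^{-W}\grad h$ and its first derivatives are Lebesgue integrable. So its divergence has integral zero.
\end{proof}

\subsection{The master equation}

Let $\cN^{-1}$ divide each non-constant monomial by its degree and send constants to $0$. For $f\in\cT$ we set
$$Uf=\sum_{j\ge0}(\cS\cN^{-1})^jf,\qquad Gf=\cN^{-1}Uf,\qquad\sigma(f)=\text{the constant term of }Uf.$$
The sum is finite because $\cS$ lowers the degree.

\begin{lemma}\label{poisson}
One has $(\cN-\cS)Gf=f-\sigma(f)$. Conversely, if $(\cN-\cS)g=f-c$ with $g\in\cT$ and $c\in\C$, then $c=\sigma(f)$ and $g-Gf$ is constant.
\end{lemma}

\begin{proof}
We have $\cN Gf=Uf-\sigma(f)$ and $\cS Gf=Uf-f$, which gives the first claim. For the second, $(\cN-\cS)(g-Gf)=\sigma(f)-c$, while $\cN-\cS$ preserves the degree of every non-constant element. So $g-Gf$ is constant, and then $\sigma(f)-c=0$.
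\end{proof}

\begin{prop}[Master equation]\label{master}
Let $\hn_V=\cV G$ and $\hL=\cM G$. Under Assumption \ref{assum}, for all $g\in\cT$ and $\lambda\in[0,1)$,
$$\av{\big(\id+\lambda\hn_V-N^{-2}\hL\big)g}=\sigma(g).$$
\end{prop}

\begin{proof}
By Lemma \ref{poisson}, $(\id+\lambda\hn_V-N^{-2}\hL)g-\sigma(g)=\Lambda Gg$. Apply Lemma \ref{SD}.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Estimates in a weighted norm}

Fix $R\ge6$ and let
$$\omega(\ell)=\frac{R^\ell}{(\ell+1)^2},\qquad\gamma=\max_i\norm{\D_iV}_R.$$
For a monomial $m=[w_1]\cdots[w_r]$ we put $\norm m=\prod_j\omega(|w_j|)$, which is consistent with $[1]=1$ since $\omega(0)=1$. The norm on $\cT$ is $\norm{\sum_mc_mm}=\sum_m|c_m|\norm m$. Note that
\begin{equation}\label{ratio}
1\le\frac R4\le\frac{\omega(\ell+1)}{\omega(\ell)}\le R.
\end{equation}

\begin{lemma}\label{bounds}
For every $f\in\cT$,
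$$|\sigma(f)|\le2\norm f,\qquad\|\hn_Vf\|\le2\gamma\norm f,\qquad\|\hL f\|\le\tfrac12(\deg f)^3\norm f.$$
\end{lemma}

\begin{proof}
We claim that a monomial $m$ of degree $\ell$ satisfies
\begin{equation}\label{three}
\norm{\cS m}\le\tfrac12\ell\norm m,\qquad\norm{\cV m}\le\gamma\ell\norm m,\qquad\norm{\cM m}\le\tfrac14\ell^4\norm m.
\end{equation}
For $\cS$, fix the first position, in one of $\ell$ ways, and suppose that it lies in a factor of length $n\ge2$. Summing over the second position replaces the weight $\omega(n)$ by at most
$$\sum_{a=1}^{n-1}\omega(a-1)\,\omega(n-a-1)=\frac{R^{n-2}}{n^2}\sum_{a=1}^{n-1}\Big(\frac1a+\frac1{n-a}\Big)^2\le\frac{8R^{n-2}}{n^2}\le\frac{18}{R^2}\,\omega(n)\le\frac{\omega(n)}2.$$
For $\cV$, replacing a letter by a word $w$ multiplies the weight by at most $R^{|w|}$, by \eqref{ratio}. For $\cM$, there are at most $\ell^2$ pairs of positions, and merging two factors of lengths $1\le a\le b$ multiplies the weight by
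$$\frac{\omega(a+b-2)}{\omega(a)\,\omega(b)}=\frac{(a+1)^2}{R^2}\Big(\frac{b+1}{a+b-1}\Big)^2\le\frac{4\ell^2}{R^2}\le\frac{\ell^2}4.$$
This proves \eqref{three}. It follows that $\|\cS\cN^{-1}\|\le1/2$, hence $\norm U\le2$ and $|\sigma(f)|\le2\norm f$. The other two bounds follow from $\hn_V=(\cV\cN^{-1})U$ and $\hL=(\cM\cN^{-1})U$, as $U$ does not raise the degree.
\end{proof}

\begin{lemma}\label{holder}
Under Assumption \ref{assum} and with $R=6\sqrt{C_0}$, one has $|\av f|\le\norm f$ whenever $\lambda\in[0,1]$ and $\deg f\le2u_N$.
\end{lemma}

\begin{proof}
It suffices to treat a monomial $m$ of degree $1\le\ell\le q$, where $q=2u_N$. Let $i_1,\dots,i_\ell$ be the colors of its letters, and let $Y_i=(\tr_NX_i^q)^{1/q}$. H\"older's inequality for the normalized trace gives $|m(X)|\le Y_{i_1}\cdots Y_{i_\ell}$. By the usual H\"older inequality and \eqref{ratio},
\[|\av m|\le\prod_{j=1}^\ell\big\langle Y_{i_j}^q\big\rangle^{1/q}\le C_0^{\ell/2}\le(R/4)^\ell\le\norm m.\qedhere\]
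\end{proof}

\subsection{Proof of the expansion}\label{sec:exp}

Take
$$R=6\sqrt{C_0},\qquad c_V=\frac1{2+4\gamma},\qquad\lambda\in[0,c_V],$$
so that $\lambda\le1/2$ and $\|\lambda\hn_V\|\le1/2$. Let $f=[P]$, and define $f_{j,n}\in\cT$ by the following identity of polynomials in $z$:
$$\big(-\lambda\hn_V+z\hL\big)^jf=\sum_{n\ge0}z^nf_{j,n}.$$
Thus $f_{j,n}$ is a sum of $\binom jn$ terms. Each is obtained from $f$ by applying $n$ times $\hL$ and $j-n$ times $-\lambda\hn_V$, in some order. All degrees met on the way are at most $\ell_j=\deg P+j\deg V$, so Lemma \ref{bounds} gives
\begin{equation}\label{geom}
\norm{f_{j,n}}\le\delta_{j,n},\qquad\text{where}\quad\delta_{j,n}=2^{-j}\binom jn\ell_j^{3n}\norm f.
\end{equation}
For fixed $n$, this is $2^{-j}$ times a polynomial in $j$ of degree at most $4n$. Since the bound was obtained term by term, the series
\begin{equation}\label{alpha}
\alpha_n^V(\lambda,P):=\sum_{j\ge0}\sigma(f_{j,n})=\sum_{k_0,\dots,k_n\ge0}(-\lambda)^{k_0+\dots+k_n}\,\sigma\Big(\hn_V^{k_n}\hL\cdots\hL\,\hn_V^{k_0}[P]\Big)
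\end{equation}
converge absolutely and uniformly on $[0,c_V]$. We show in the next subsection that \eqref{alpha} and \eqref{coeff} agree.

Now let $z=N^{-2}$, and for an integer $J\ge1$ let $g=\sum_{j<J}\sum_{n\le k}z^nf_{j,n}$. We have $f_{j+1,n}=-\lambda\hn_Vf_{j,n}+\hL f_{j,n-1}$, with $f_{j,-1}=0$. Telescoping in $j$ gives
$$\big(\id+\lambda\hn_V-z\hL\big)g=f-\sum_{n\le k}z^nf_{J,n}-z^{k+1}\sum_{j<J}\hL f_{j,k}.$$
The master equation for $g$ therefore reads
$$\av f-\sum_{n\le k}z^n\alpha_n^V(\lambda,P)=z^{k+1}\sum_{j<J}\big\langle\hL f_{j,k}\big\rangle+\sum_{n\le k}z^n\Big(\av{f_{J,n}}-\sum_{j\ge J}\sigma(f_{j,n})\Big).$$
If $\ell_J\le2u_N$, then Lemma \ref{holder} applies to every expectation on the right. With Lemma \ref{bounds} and \eqref{geom} we get
\begin{equation}\label{error}
\Big|\av f-\sum_{n\le k}\frac{\alpha_n^V(\lambda,P)}{N^{2n}}\Big|\le\frac1{N^{2(k+1)}}\sum_{j\ge0}\ell_j^3\,\delta_{j,k}+3\sum_{n\le k}\sum_{j\ge J}\delta_{j,n}.
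\end{equation}
Choose $J=\lceil(2k+3)\log_2N\rceil$. Then $\ell_J\le2u_N$ for large $N$, because $u_N/\log N\to\infty$. The first series on the right of \eqref{error} is finite and independent of $N$ and $\lambda$. The last term is $\mathcal O(J^{4k}2^{-J})=\mathcal O(N^{-2(k+1)})$. This proves \eqref{moments}, uniformly in $\lambda$.

By \eqref{integrable} and dominated convergence, $N^{-2}\log Z_N(\lambda)$ has derivative $-\av{\tr_NV}$ on $[0,c_V]$. Since $Z_N(0)=1$, integrating \eqref{moments} with $P=V$ gives \eqref{energy}.

\subsection{Computation of the coefficients}\label{sec:coeff}

It remains to match \eqref{alpha} with \eqref{coeff}. In this subsection $V$ is an arbitrary polynomial.

Let $Q$ be a word in the letters $X_{i,I}$, written around a circle. A \emph{diagram} $\pi$ on $Q$ is a set of chords between its letters, with no crossing and no common endpoint. Some letters may stay unpaired. The chords cut the disc into regions. The unpaired letters of a region, read in cyclic order without their histories, form a word $w$, and we let $[Q,\pi]\in\cT$ be the product of the $[w]$ over all regions. Define
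$$\Phi_t(Q)=\sum_\pi\ \prod_{c\in\pi}\Big(\int_0^t\kappa_r(c)\,dr\Big)\prod_{p\text{ unpaired}}e^{(b_p-t)/2}\ [Q,\pi],$$
and extend $\Phi_t$ linearly. It is invariant under rotation of $Q$. At $t=0$ all chords have weight zero. As $t\to\infty$ only the diagrams without unpaired letters survive, and their sum is given by \eqref{wick}. Thus
\begin{equation}\label{ends}
\Phi_0(P)=[P]\quad\text{for }P\in\A_d,\qquad\Phi_t(Q)=\tau(Q(x))+\mathcal O(e^{-t/2})\quad\text{as }t\to\infty.
\end{equation}
Here and below, limits and integrals are taken in a finite-dimensional space of trace polynomials of bounded degree.

\begin{lemma}\label{chords}
If $Q$ is settled at time $t_0$, then for $t>t_0$,
\begin{align}
\tfrac12(\cN-\cS)\,\Phi_t(Q)&=-\tfrac{d}{dt}\Phi_t(Q),\label{id1}\\
\tfrac12\cV\,\Phi_t(Q)&=\Phi_t(\nabla_{V,t}\,Q),\label{id2}\\
\tfrac12\cM\,\Phi_t(Q)&=\int_0^t\Phi_t(L_{t,s}\,Q)\,ds.\label{id3}
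\end{align}
\end{lemma}

\begin{proof}
We may assume that $Q$ is a word.

\emph{Proof of \eqref{id1}.} Differentiating the weights of the unpaired letters gives $-\frac12\cN\Phi_t(Q)$. Differentiating the weight of a chord $\{p,q\}\in\pi$ replaces it by $\kappa_t(p,q)$. By \eqref{settled}, this is the weight of $p$ and $q$ as unpaired letters if they have the same color, and zero otherwise. Erasing the chord leaves a diagram $\pi'$ in which $p$ and $q$ lie in one region, and $[Q,\pi]$ is the splitting of $[Q,\pi']$ at $p,q$. Conversely, any two unpaired letters of one region can be joined by a chord. As $\cS$ counts ordered pairs, these terms add up to $\frac12\cS\Phi_t(Q)$.

\emph{Proof of \eqref{id2}.} Up to rotation, $2\nabla_{V,t}$ replaces a letter $p$, of color $i$, by $\D_iV$ and multiplies by $e^{(b_p-t)/2}$, the weight of $p$ when unpaired. The new letters are born at time $t$. In $\Phi_t$, every chord that touches them therefore has weight $0$, and as unpaired letters they have weight $1$. So $2\Phi_t(\nabla_{V,t}Q)$ is obtained from $\Phi_t(Q)$ by replacing one unpaired letter $X_i$ by $\D_iV$ in all possible ways. This is $\cV\Phi_t(Q)$.

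\emph{Proof of \eqref{id3}.} A term of $\cM\Phi_t(Q)$ is given by a diagram $\pi$ and an ordered pair $(p,q)$ of unpaired letters in different regions. The last condition says that the set $\Sigma$ of chords separating $p$ from $q$ is not empty. By \eqref{settled}, the letters $p,q$ and the constraint on their colors contribute the factor $\kappa_t(p,q)$. Differentiating $s\mapsto\prod_{c\in\Sigma}\int_s^t\kappa_r(c)\,dr$ shows that, for $\Sigma\neq\emptyset$,
$$\prod_{c\in\Sigma}\int_0^t\kappa_r(c)\,dr=\int_0^t\sum_{c\in\Sigma}\kappa_s(c)\prod_{c'\in\Sigma\setminus\{c\}}\Big(\int_s^t\kappa_r(c')\,dr\Big)\,ds.$$
Choosing $p$, $q$ and a chord $c=\{a,a'\}$ that separates them is the same as choosing a decomposition $Q\equiv pAaBqCa'D$. The other chords of $\pi$ then form an arbitrary diagram $\pi_1$ on $CB$ and an arbitrary diagram $\pi_2$ on $AD$. Hence
$$\cM\Phi_t(Q)=\int_0^t\sum_{Q\equiv pAaBqCa'D}\kappa_t(p,q)\,\kappa_s(a,a')\,\Psi\,ds,$$
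where $\Psi$ is the weighted sum over $(\pi_1,\pi_2)$ of the merger of $[Q,\pi]$ at $p,q$. In $\Psi$, the chords that join $B$ to $C$ or $A$ to $D$ are those of $\Sigma\setminus\{c\}$, and have weight $\int_s^t\kappa_r\,dr$. The other chords and the unpaired letters have their usual weights.

We must check that $\Psi=\Phi_t(Q')$, where $Q'=C^{10}B^{00}A^{01}D^{11}$ is a rotation of the word in Definition \ref{def:ops}. By \eqref{copies}, a chord between $C^{10}B^{00}$ and $A^{01}D^{11}$ has weight zero in $\Phi_t(Q')$, and the remaining chords have exactly the weights just listed. Birth times are unchanged. So both sums run over the same pairs $(\pi_1,\pi_2)$, with the same weights.

To compare the monomials, cut the disc along $c$, which gives $[Q,\pi]=[qCB,\pi_1]\,[pAD,\pi_2]$. The regions of $q$ and $p$ read $qw_1$ and $pw_2$. Here $w_1$ consists of the unpaired letters that do not lie between the two ends of a chord in the word $CB$, and $w_2$ is defined likewise from $AD$. In $CBAD$ these two regions become a single one, which reads $w_1w_2$, and the other regions are unchanged. Thus $[Q',\pi_1\cup\pi_2]$ is the merger of $[Q,\pi]$ at $p,q$.
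\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $Q$ be settled at time $t_0$. By \eqref{ends} and \eqref{id1}, the integral
$$g=\frac12\int_{t_0}^\infty\big(\Phi_t(Q)-\tau(Q(x))\big)\,dt$$
converges and satisfies $(\cN-\cS)g=\Phi_{t_0}(Q)-\tau(Q(x))$. By Lemma \ref{poisson},
\begin{equation}\label{sigma}
\sigma\big(\Phi_{t_0}(Q)\big)=\tau(Q(x)),
\end{equation}
and $g$ differs from $G\Phi_{t_0}(Q)$ by a constant. We apply $\cV$ and $\cM$, which vanish on constants, and use \eqref{id2} and \eqref{id3}:
$$\hn_V\Phi_{t_0}(Q)=\int_{t_0}^\infty\Phi_t(\nabla_{V,t}\,Q)\,dt,\qquad\hL\,\Phi_{t_0}(Q)=\int_{t_0}^\infty\!\int_0^t\Phi_t(L_{t,s}\,Q)\,ds\,dt.$$
The polynomials $\nabla_{V,t}Q$ and $L_{t,s}Q$ are settled at time $t$, so these two formulas can be iterated, starting from $[P]=\Phi_0(P)$. The successive times $t$ increase and each $s$ lies below its own $t$, which describes the domain $A_{k_0,\dots,k_n}$. A final application of \eqref{sigma} yields
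$$\sigma\Big(\hn_V^{k_n}\hL\cdots\hL\,\hn_V^{k_0}[P]\Big)=\int_{A_{k_0,\dots,k_n}}\tau\Big(\nabla_V^{k_n}\circ L\circ\dots\circ L\circ\nabla_V^{k_0}(P)(x)\Big)\,d\mathbf t.$$
The right side is at first an iterated integral, but it converges absolutely. Indeed, replace the coefficients of $P$ and $V$ by their moduli. The new integrand is non-negative and dominates the old one, and its integral is finite by the same identity. Hence \eqref{alpha} and \eqref{coeff} agree term by term.
\end{proof}

\section{The case of a cut-off}\label{sec:cut}

Let $\rho(X)=\max_i\norm{X_i}$, and let $\av{\cdot}_K$ be the expectation in the model restricted to $\{\rho\le K\}$. We use two known tail bounds, neither of which was needed above.
\begin{itemize}
\item If $\Tr_NV$ is real, there are $K_0,M_0,\beta>0$ such that for each $K\ge K_0$ and all $\lambda$ small enough in terms of $V$ and $K$, one has $\av{\1_{\{\rho\ge M\}}}_K\le e^{-\beta MN}$ for $M\ge M_0$. This is \cite[Proposition 7.1]{GMS2}, on which \cite{PS} also relies.
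\item For GUE matrices, $\mathbb P(\rho(X^N)>3)$ decays faster than any power of $N$; see \cite[Lemma 3.3.2]{AGZ}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{cut}]
Take $K\ge\max(K_0,M_0+1,3)$ and $R=6K$. Let $\lambda\le1/(2+4\gamma)$ be small enough for the first tail bound. By \eqref{ratio}, every $h\in\cT$ satisfies $|h|\le\norm h$ on $\{\rho\le K\}$, and this replaces Lemma \ref{holder}. In the coordinates $y$ of Lemma \ref{SD} we have $\rho\le|y|$. So $\rho$ is $1$-Lipschitz, and on $\{\rho\le K\}$ the derivative of $h$ along a unit vector is at most $\deg(h)\norm h$ in modulus.

The function $\chi=\min(1,(K-\rho)_+)$ is $1$-Lipschitz, is supported in $\{\rho\le K\}$, and equals $1$ on $\{\rho\le K-1\}$. Integrating \eqref{div} against it gives $\av{\chi\Lambda h}_K=\av{\grad\chi\cdot\grad h}_K$. Therefore
$$|\av{\Lambda h}_K|\le\big(\norm{\Lambda h}+\deg(h)\norm h\big)\,e^{-\beta(K-1)N}.$$
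Subsection \ref{sec:exp} uses Lemma \ref{SD} only once, for $h=Gg$. There $\norm h=\mathcal O(1)$ by \eqref{geom} and $\deg h=\mathcal O(\log N)$, so $\norm{\Lambda h}=\mathcal O((\log N)^4)$ by \eqref{three}. Hence \eqref{error} holds with an additional exponentially small term, which proves \eqref{moments}. Integration in $\lambda$ gives \eqref{energy}, because the value at $\lambda=0$, namely $N^{-2}\log\mathbb P(\rho(X^N)\le K)$, is negligible by the second tail bound.
\end{proof}

\end{document}
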